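# Intermediate Algebras of Outer Hopf Actions as Quantum Quotient Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Galois correspondence for X-outer actions of an arbitrary finite-dimensional Hopf algebra on a prime algebra. It was previously known for pointed Hopf algebras. Every rationally complete intermediate algebra is a quantum quotient space, although it need not come from a Hopf subalgebra. Linear actions on free algebras are treated as an example.

## 0. Introduction

When a finite group acts on a field, every subfield containing the invariants is the fixed field of a subgroup. Kharchenko [K1] (see also [MP]) carried this over to X-outer actions on prime rings, with rationally complete subrings in place of subfields. For a finite-dimensional Hopf algebra $H$ the problem is harder, since there are too few Hopf subalgebras to account for the intermediate algebras.

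Milinski [Mi] developed the theory of X-outer actions of *pointed* Hopf algebras on a prime algebra $R$. After partial results in [Y] and [WY], Masuoka and Yanai [MY] proved the correspondence for such $H$. It matches the rationally complete subalgebras containing $R^H$ with the comodule subalgebras of $K\#H$ containing the extended centroid $K$. The version for free algebras [FMP] also assumes that $H$ is pointed. These results rely on the coradical filtration, which builds $R\#H$ out of bimodules twisted by automorphisms. The analogous theorem for Kac algebras acting on factors [ILP] relies on positivity. Neither tool is available in general, and as far as we know the correspondence has remained open without pointedness, even for semisimple $H$.

In this paper we prove it for every finite-dimensional Hopf algebra over any field (Theorem 4.3). We follow an idea of Brzeziński [B]. If a homogeneous space $Z$ of a Hopf algebra $F$ has no stabiliser subgroup, one uses the quotient $C=F/Z^+F$ by a right ideal in its place, and studies it through the canonical Galois map. We show that the canonical map attaches such a space $Z\subset K\otimes H^*$ to each intermediate algebra, and that the algebra is recovered as $R^{coC}$.

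The coradical filtration is replaced by two arguments with extremal ratios. The first is modelled on Petridis' proof of the Plünnecke inequalities [Pe], and the second on Skryabin's proof of his projectivity theorem [S1]. Our use of trace maps and integrals is adapted from [K1], [Mi] and [MY].

Section 1 fixes the notation and lists the results we quote. Sections 2 and 3 describe the sub-bimodules of $R\#H$ and of $R^m$. Section 4 contains the correspondence, and Section 5 applies it to free algebras.

## 1. Preliminaries

Algebras are unital and are defined over an arbitrary field $k$. $H$ is a Hopf algebra of finite dimension $n$, with basis $h_1=1,h_2,\dots,h_n$, counit $\epsilon$, antipode $S$ and a left integral $t\neq0$. We write $\Delta h=h_{(1)}\otimes h_{(2)}$. In every left $H$-module algebra,
$$
(h\cdot x)y=h_{(1)}\cdot\big(x\,(Sh_{(2)}\cdot y)\big),\qquad
x(h\cdot y)=h_{(2)}\cdot\big((S^{-1}h_{(1)}\cdot x)\,y\big).\tag{1-1}
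$$

$R$ is a prime left $H$-module algebra, $A=R^H$, and $B=R\#H$ is the smash product, in which $hx=(h_{(1)}\cdot x)h_{(2)}$. The $h_s$ form a basis of $B$ over $R$ on either side. The algebra $B$ acts on $R$ by $(xh)(y)=x(h\cdot y)$. It is a right $H$-comodule algebra under $xh\mapsto xh_{(1)}\otimes h_{(2)}$, which we write as $b\mapsto b_{(0)}\otimes b_{(1)}$.

The letters $I,J$ denote non-zero two-sided ideals of $R$. Let $Q$ be the symmetric Martindale ring of quotients of $R$. Its centre $K$ is a field. For each $q\in Q$ there is an $I$ with $Iq+qI\subset R$, and either of $Iq=0$, $qI=0$ implies $q=0$. Every $R$-bimodule map $I\to R$ is multiplication by an element of $K$.

We quote four results.

* **(F1)** [BMM, Theorem 2.3.3] If $v_1,\dots,v_m\in Q$ are $K$-independent, there are $a_i,b_i\in R$ with $\sum a_iv_1b_i\ne0$ and $\sum a_iv_lb_i=0$ for $l>1$.
* **(F2)** [KT] $R\subset B$ is a Frobenius extension. Thus $-\otimes_RB$ is both left and right adjoint to restriction.
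* **(F3)** [Mo, §6.4] If the action is *continuous*, i.e. every $I$ contains a non-zero $H$-stable ideal, then it extends to $Q$ and to the one-sided Martindale rings.
* **(F4)** [S2] An Artinian module algebra over a Hopf algebra is quasi-Frobenius if it has no non-zero nilpotent stable ideals.

**Lemma 1.1.** *If an $H$-module algebra $P$ is a domain, then the product of two non-zero subcomodules of $P\#H$ is non-zero.*

*Proof.* For $b\in P\#H$ we have $S^{-1}(b_{(1)})b_{(0)}\in P$ and $b=b_{(2)}S^{-1}(b_{(1)})b_{(0)}$. Hence $HL\cap P\ne0$ for every subcomodule $L\neq0$. Since $P\#H$ is a free left $P$-module, $L$ has zero right annihilator. ∎

## 2. Sub-bimodules of the smash product

In this section we show that, for an X-outer action, every non-zero $(R,B)$-sub-bimodule of $B$ meets $R$.

**Definition 2.1.** The action is *X-outer* if every $R$-bimodule map $I\to B$ takes its values in $R$.

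This agrees with the usual definition, by Remark 2.5 below. The next two lemmas do not use it.

Call an $R$-sub-bimodule $W\subset B$ *saturated* if $b\in B$ and $Ib\subset W$ imply $b\in W$.

**Lemma 2.2.** *Every strictly increasing chain of saturated sub-bimodules of $B$ has length at most $n^3$.*

*Proof.* Put $R_K=KR\subset Q$. The space $R_K\otimes H\supset B$ is a left $R_K$-module, and a right $R$-module with $(v\otimes h)r=v(h_{(1)}\cdot r)\otimes h_{(2)}$. Unmarked dimensions in this proof are taken over $K$, acting on the left.

Let $W$ be saturated. Then $KW$ is an $(R_K,R)$-sub-bimodule and $KW\cap B=W$. For a finite-dimensional left $H$-module $X$, let $W_X\subset R_K\otimes X\otimes H$ be the image of $KW\otimes X$ under the bijection
$$
v\otimes h\otimes x\mapsto v\otimes h_{(1)}x\otimes h_{(2)} .
$$
For a finite-dimensional $K$-subspace $E\subset R_K\otimes X$ define
$$
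w(E)=\dim\big(W_X\cap(E\otimes H)\big),\qquad
\theta=\sup_{X,\;E\ne0}\frac{w(E)}{\dim E},\qquad
d(E)=\theta\dim E-w(E).
$$
Then $0\le\theta\le n$ and $d(E)\ge0$. We make four observations.

(a) *For a finite-dimensional $H$-module $Y$ we have $d(E\otimes Y)=(\dim_kY)\,d(E)$.* Indeed, the bijection
$$
v\otimes x\otimes h\otimes y\mapsto v\otimes x\otimes h_{(1)}y\otimes h_{(2)}
$$
carries $W_X\otimes Y$ onto $W_{X\otimes Y}$, and $E\otimes H\otimes Y$ onto $E\otimes Y\otimes H$.

(b) Call a $K$-linear map $\pi:R_K\otimes X\to R_K\otimes X'$ *admissible* if $(\pi\otimes id)W_X\subset W_{X'}$. *Then $d(\pi E)\le d(E)$.* For, with $E_0=E\cap\ker\pi$,
$$
w(E)\le w(E_0)+w(\pi E)\le\theta\dim E_0+w(\pi E).
$$

(c) Give $k^e$ the trivial action of $H$. Call $\alpha:R_K\otimes X\to R_K\otimes k^e$ *elementary* if
$$
\alpha(v\otimes x)=\sum_i a_ivb_i\otimes\phi_i(x),
$$
where $a_i\in R_K$, $b_i\in R$ and the maps $\phi_i:X\to k^e$ are linear. *Then there is an admissible map $\hat\alpha:R_K\otimes(X\otimes H)\to R_K\otimes k^e$ with $\hat\alpha(y\otimes1)=\alpha(y)$.* Take
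$$
\hat\alpha(v\otimes x\otimes g)=\sum_i a_iv\,(g_{(2)}\cdot b_i)\otimes\phi_i\big(S^{-1}(g_{(1)})x\big).
$$
If $\sum v\otimes h\in KW$, then $\hat\alpha\otimes id$ sends $\sum v\otimes h_{(1)}x\otimes h_{(2)}g\otimes h_{(3)}$ to
$$
\sum a_iv\,\big(h_{(1)}\cdot(g_{(2)}\cdot b_i)\big)\otimes\phi_i\big(S^{-1}(g_{(1)})x\big)\otimes h_{(2)} .
$$
This lies in $W_{k^e}$, because $KW$ is a bimodule.

(d) *Let $y_1,\dots,y_e$ be a basis of $E$, and let $\varepsilon_1,\dots,\varepsilon_e$ be the standard basis of $k^e$. There is an $I$ such that, for every $f\in I$, some elementary map sends each $y_j$ to $f\otimes\varepsilon_j$.*

To see this, choose $K$-independent $v_1,\dots,v_m\in R_K$ whose span $V_0$ satisfies $E\subset V_0\otimes X$. Consider the operators $v\mapsto\sum a_ivb_i$, with $a_i,b_i\in R$, that kill all $v_{l'}$ with $l'\ne l$. By (F1), their values at $v_l$ form a non-zero $R$-bimodule, which contains a non-zero ideal of $R$. Let $I$ be the intersection of these $m$ ideals. For $f\in I$ we obtain operators $\beta_l$ with $\beta_l(v_{l'})=\delta_{ll'}f$. Choose a $K$-linear map $\psi:V_0\otimes X\to K^e$ with $\psi(y_j)=\varepsilon_j$. Then $v\otimes x\mapsto\sum_l\beta_l(v)\psi(v_l\otimes x)$ is the required map.

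Now let $W'\supsetneq W$ be saturated, with associated quantities $w'$ and $\theta'$. Given $0<\eta<n^{-2}$, choose $E$ of dimension $e>0$ with $d(E)\le\eta e$, and take $I$ as in (d). Since $W$ is saturated, there is an element
$$
z=\sum_sf_sh_s\in IW'\setminus W,\qquad f_s\in I,
$$
and $z\notin KW$. Let $\alpha_s$ be the elementary map given by (d) for $f_s$. The maps $\hat\alpha_s$ combine into one admissible map
$$
\pi:R_K\otimes(X\otimes H^{\oplus n})\to R_K\otimes k^e .
$$
The space $E'=\pi(E\otimes H^{\oplus n})$ contains all the $f_s\otimes\varepsilon_j$. It satisfies $\dim E'\le n^2e$ and, by (a) and (b), $d(E')\le n^2\eta e$.

The $e$ elements $\sum_sf_s\otimes\varepsilon_j\otimes h_s$ lie in $W'_{k^e}\cap(E'\otimes H)$ and are independent modulo $W_{k^e}$. Therefore
$$
\theta'\dim E'\ \ge\ w'(E')\ \ge\ w(E')+e\ \ge\ \theta\dim E'+(1-n^2\eta)e .
$$
Letting $\eta\to0$ gives $\theta'\ge\theta+n^{-2}$. Since all the numbers $\theta$ lie in $[0,n]$, the lemma follows. ∎

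Call a left $R$-module *torsion-free* if none of its non-zero elements is killed by any $I$. This defines a hereditary torsion theory [St, VI.3]. Let $\mathcal A$ and $\mathcal A'$ be the quotients of the categories of $R$-bimodules and of $(R,B)$-bimodules by the objects that are torsion as left $R$-modules.

The object $R$ is simple in $\mathcal A$. If $M$ is torsion-free, a morphism $R\to M$ in $\mathcal A$ is represented by a bimodule map $I\to M$. The subobjects of $B$ in $\mathcal A$ correspond to its saturated sub-bimodules. By Lemma 2.2, $B$ has finite length in $\mathcal A$, and hence also in $\mathcal A'$.

Restriction and $\Phi=-\otimes_RB$ are exact and preserve torsion. They therefore induce functors between $\mathcal A$ and $\mathcal A'$, adjoint on both sides by (F2). Their composite $\Psi:\mathcal A\to\mathcal A$ is exact and self-adjoint, and kills no non-zero object. For an $(R,B)$-bimodule $M$ the canonical map
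$$
M\otimes_RB\to M\otimes H,\qquad m\otimes b\mapsto mb_{(0)}\otimes b_{(1)},
$$
has the inverse $m\otimes h\mapsto mS(h_{(1)})\otimes h_{(2)}$. Hence
$$
\Psi M\cong M^{\oplus n}\quad\text{in }\mathcal A,\text{ naturally in }M\in\mathcal A'.\tag{2-1}
$$

**Lemma 2.3.** *Let $M$ be a simple subobject of $B$ in $\mathcal A'$. Then every composition factor of $M$ in $\mathcal A$ embeds in $M$.*

*Proof.* Let $\Sigma$ be the finite set of these factors. Consider the objects $W\in\mathcal A$ of finite length with all composition factors in $\Sigma$. By (2-1), this class is stable under $\Psi$. Let $\mathbb D$ be the division ring $\operatorname{End}_{\mathcal A'}M$, and put
$$
l(W)=\operatorname{length}\Psi W,\qquad
m(W)=\dim_{\mathbb D}\operatorname{Hom}_{\mathcal A}(W,M)=\dim_{\mathbb D}\operatorname{Hom}_{\mathcal A'}(\Phi W,M)\le l(W).
$$
The function $l$ is additive and positive on non-zero objects, and $m$ is subadditive. By (2-1) and the self-adjointness of $\Psi$,
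$$
l(\Psi W)=n\,l(W),\qquad m(\Psi W)=n\,m(W).
$$

Choose $W\in\Sigma$ for which $c=m(W)/l(W)$ is maximal. Then $c>0$, because $M$ has a simple subobject in $\mathcal A$. If $W_i$ are the composition factors of $\Psi W$, then
$$
cn\,l(W)=m(\Psi W)\le\sum m(W_i)\le c\sum l(W_i)=cn\,l(W).
$$
So $m(W_i)=c\,l(W_i)>0$ for all $i$. Since $m(W)>0$, there is a non-zero morphism $\Phi W\to M$, and it is an epimorphism because $M$ is simple. Hence every member of $\Sigma$ occurs among the $W_i$, and so embeds in $M$. ∎

**Proposition 2.4.** *Suppose that the action is X-outer. Then:*

1. *Every non-zero $(R,B)$-sub-bimodule $N\subset B$ satisfies $N\cap R\neq0$.*
2. *The action is continuous.*

*Proof.* (1) Choose a sub-bimodule $M\subset N$ that is simple in $\mathcal A'$. By adjunction, the inclusion $M\subset B=\Phi R$ gives a non-zero morphism $M\to R$ in $\mathcal A$. Thus $R$ is a composition factor of $M$. By Lemma 2.3 there is a non-zero bimodule map $I\to M$. Its image lies in $R$ by Definition 2.1.

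(2) By (1), $B$ is simple in $\mathcal A'$, so all its composition factors in $\mathcal A$ embed in $B$. Fix $I$. The bimodule $B/BI$ is killed by $I$ on the right, while no non-zero element of $B$ is. Hence $B/BI$ has no composition factors, i.e. it is torsion.

The kernel $N$ of the left $R$-linear map $B\to(B/BI)^{\oplus n}$, $b\mapsto(bh_s)_s$, is therefore non-zero. It equals $\{b;\ bB\subset BI\}$, which is an ideal of $B$. By (1), $N\cap R$ is a non-zero ideal of $R$, and it lies in $BI\cap R=I$. It is $H$-stable because $h\cdot x=h_{(1)}xSh_{(2)}$. ∎

**Remark 2.5.** In [Mi] and [MY] a continuous action is called X-outer if the centraliser of $R$ in $Q\#H$ is $K$. Definition 2.1 implies this: apply it to $x\mapsto x\xi$ for a centralising element $\xi$.

Conversely, assume that condition and let $f:I\to B$ be a bimodule map. We may take $I$ to be $H$-stable. Then $f(x)=x\xi$, where $\xi=\sum q_sh_s$ has coefficients in the left Martindale ring and commutes with $R$. Hence $\xi I\subset B$. Since
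$$
\sum q_s\otimes h_s=\xi_{(0)}S\xi_{(1)}\otimes\xi_{(2)}
$$
and $HI=IH$, we obtain $q_sI\subset R$. Thus $\xi\in Q\#H$, so $\xi\in K$ and $f(I)\subset R$.

## 3. Bimodules over the invariants

In this section and the next the action is X-outer. By Proposition 2.4 and (F3) we can form $T=Q\#H$, which acts on $Q$. We now show that $R$ behaves like a simple $(R,A)$-bimodule with endomorphism field $K$.

**Proposition 3.1.**

1. *If $\xi\in T$ and $\xi(I)=0$, then $\xi=0$.*
2. *Every non-zero $(R,A)$-sub-bimodule $M\subset R$ contains a non-zero ideal of $R$.*
3. *Every $(R,A)$-bimodule map $f:I\to R$ is multiplication by an element of $K$.*

*Proof.* (1) The annihilator of $R$ in $B$ is an ideal which meets $R$ in zero, so it vanishes by Proposition 2.4. Choose $J$ with $J\xi\subset B$. Then $J\xi I\subset B$ annihilates $R$, so $J\xi I=0$ and $\xi=0$.

(2) We have $tH=kt$, so $tRH\subset tR$. Thus $MtR$ is a non-zero $(R,B)$-sub-bimodule of $B$, and it contains some $0\ne a=\sum m_ity_i\in R$. For $z\in R$,
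$$
az=\sum m_i\,\big(t\cdot(y_iz)\big)\in M,
$$
because $t\cdot R\subset A$. Hence $RaR\subset M$.

(3) Define $\tilde f:ItR\to B$ by $\tilde f(\sum x_ity_i)=\sum f(x_i)ty_i$. As an operator on $R$, the element $\tilde f(b)$ is $z\mapsto f(b(z))$. By (1), $\tilde f$ is well defined, and it is an $R$-bimodule map.

The ideal $J=ItR\cap R$ is non-zero by Proposition 2.4. By Definition 2.1, $\tilde f$ acts on $J$ as some $\lambda\in K$. For $a\in J$ and $x\in I$ we get
$$
af(x)=f(ax)=\tilde f(a)(x)=\lambda ax .
$$
Hence $f(x)=\lambda x$. ∎

**Corollary 3.2.** *The centraliser of $A$ in $Q$ is $K$. The field $K$ is $H$-stable, and the centraliser of $A$ in $T$ is $K\#H$. Moreover,*
$$
h_{(1)}\cdot\lambda\otimes h_{(2)}=h_{(2)}\cdot\lambda\otimes h_{(1)},\qquad h\in H,\ \lambda\in K.\tag{3-1}
$$

*Proof.* If $q$ centralises $A$, apply Proposition 3.1(3) to $x\mapsto xq$. The centraliser of $A$ in $Q$ is $H$-stable, and $H$ commutes with $A$ in $T$. This gives the second sentence.

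Since $h\cdot(\lambda x)=h\cdot(x\lambda)$, the element $(h_{(1)}\cdot\lambda)h_{(2)}-(h_{(2)}\cdot\lambda)h_{(1)}$ annihilates $R$. It is zero by Proposition 3.1(1). ∎

**Proposition 3.3.** *Let $M\subset R^m$ be an $(R,A)$-sub-bimodule, and let $Z\subset K^m$ be the smallest $K$-subspace with $M\subset QZ$. Then $I\,(R^m\cap QZ)\subset M$ for some $I$.*

*Proof.* We may suppose $M\neq0$. Projection onto $\dim_KZ$ suitable coordinates is injective on $QZ$. This reduces us to the case $Z=K^m$, in which the coordinates on $M$ satisfy no $K$-linear relation. We show by induction on $m$ that $M$ then contains some $I^{\oplus m}$.

By Proposition 3.1(2), it is enough to show that $M$ meets each coordinate axis. This is clear for $m=1$. Let $m>1$ and suppose that $M$ meets the last axis in zero. By induction, the projection of $M$ onto the other coordinates contains some $J^{\oplus(m-1)}$. On this submodule the last coordinate is given by $(R,A)$-bimodule maps $J\to R$, and so by scalars $\lambda_j\in K$.

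For $y\in M$ we obtain $J(y_m-\sum_{j<m}\lambda_jy_j)=0$. Hence $y_m=\sum_{j<m}\lambda_jy_j$ on $M$, a contradiction. ∎

## 4. Intermediate algebras as quantum quotient spaces

By an *intermediate algebra* we mean a subalgebra $U$ with $A\subset U\subset R$. It is *rationally complete* if $x\in R$ and $Lx\subset U$, for a non-zero ideal $L$ of $U$, imply $x\in U$.

Let $\Lambda_U$ be the centraliser of $U$ in $T$. It is a subcomodule and a subalgebra, and $K\subset\Lambda_U\subset K\#H$ by Corollary 3.2. Let $\overline U$ be the centraliser of $\Lambda_U$ in $R$. Then $U\subset\overline U$ and $\Lambda_{\overline U}=\Lambda_U$.

Let $F=K\otimes H^*=\operatorname{Hom}(H,K)$, with the convolution product. The formula $\rho(x)(h)=h\cdot x$ defines an algebra map
$$
\rho:R\to\operatorname{Hom}(H,Q)=Q\otimes_KF .
$$
We use the pairing $\langle qh,\phi\rangle=q\,\phi(h)$. It identifies $F$ with the dual of the left $K$-space $K\#H$.

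The Hopf algebra $H$ acts on $F$ by
$$
(g\cdot\phi)(h)=g_{(2)}\cdot\phi\big(S^{-1}(g_{(1)})h\big).
$$
By (3-1), a leg of $g$ that acts on $K$ may be moved past the other legs. This gives $g\cdot(\phi\psi)=(g_{(2)}\cdot\phi)(g_{(1)}\cdot\psi)$, so $F^{op}$ is an $H$-module algebra. By (1-1),
$$
\langle\xi,g\cdot\phi\rangle=g_{(2)}\cdot\langle S^{-1}(g_{(1)})\xi,\phi\rangle,\qquad \xi\in K\#H.\tag{4-1}
$$

Let $Z_U\subset F$ be the smallest $K$-subspace with $\rho(U)\subset QZ_U$. Put
$$
Z_U^+=\{\phi\in Z_U;\ \phi(1)=0\},\qquad C_U=F/Z_U^+F,
$$
$$
R^{coC_U}=\{x\in R;\ \rho(x)-x\otimes1\in Q\,Z_U^+F\}.
$$
When $K=k$, the next proposition shows that $Z_U$ is an embeddable homogeneous space of $H^*$, and $C_U$ is then the coalgebra attached to it in [B].

**Proposition 4.1.**

1. *$Z_U$ is an $H$-stable subalgebra of $F$.*
2. *$\Lambda_U=(Z_U^+F)^\perp$ and $\overline U=R^{coC_U}$.*
3. *There is an $I$ such that $(t\cdot I)x\subset U$ for all $x\in R$ with $\rho(x)\in QZ_U$.*

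*Proof.* Let $M$ be the image of $R\otimes U$ under the canonical map $r\otimes u\mapsto r\rho(u)$. It is an $(R,A)$-sub-bimodule of $R\otimes H^*$, and $M\rho(U)\subset M$. By Proposition 3.3 there is an $I$ with
$$
I\,\big((R\otimes H^*)\cap QZ_U\big)\subset M\subset QZ_U.\tag{4-2}
$$

(1) We have $Z_U^\perp=\{\xi\in K\#H;\ \xi(U)=0\}$. This is a left ideal, so $Z_U$ is $H$-stable by (4-1). Also $1=\rho(1)\in Z_U$.

Let $\phi\in Z_U$. By (4-2), $J\phi\subset M$ for some $J$. Hence $J\phi\rho(U)\subset QZ_U$, and so $\phi\rho(U)\subset QZ_U$. By the minimality of $Z_U$, this gives $\phi Z_U\subset Z_U$.

(2) For $\xi\in K\#H$, $x\in R$ and $\phi\in F$,
$$
\langle\xi x-x\xi,\phi\rangle=\langle\xi,(\rho(x)-x\otimes1)\phi\rangle .
$$
The map $\psi\mapsto\psi-\psi(1)1$ sends $\rho(x)$ to $\rho(x)-x\otimes1$, and sends $Z_U$ onto $Z_U^+$. By the minimality of $Z_U$, the element $\xi$ commutes with $U$ exactly when it is orthogonal to $Z_U^+F$. Since $Z_U^+F$ is a right ideal, the same formula shows that $x$ commutes with $\Lambda_U$ exactly when $x\in R^{coC_U}$.

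(3) Let $y\in I$. By (4-2), there are $r_i\in R$ and $u_i\in U$ with $y(h\cdot x)=\sum r_i(h\cdot u_i)$ for all $h\in H$. The first identity in (1-1) then gives
$$
(t\cdot y)x=\sum(t\cdot r_i)u_i\in U.\qquad∎
$$

**Lemma 4.2.** *Let $D$ be a finite-dimensional Hopf algebra. Let $P$ be a $D$-module algebra in which the product of two non-zero $D$-stable subspaces is non-zero. Let $E\subset E'$ be $D$-stable Artinian subalgebras of $P$. Then:*

1. *Every simple left $E$-module embeds in $E$.*
2. *If $E$ contains a non-zero left ideal of $E'$, then $E=E'$.*

*Proof.* Both algebras are quasi-Frobenius by (F4), and this gives (1).

Let $N\subset E$ be a non-zero left ideal of $E'$. By (1-1), $L=D\cdot N\subset E$ is a stable left ideal of $E'$, and its right annihilator is stable. That annihilator is therefore zero. In a quasi-Frobenius ring every left ideal is the left annihilator of its right annihilator, so $L=E'$. ∎

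The lemma applies to $P=K\#H$ with $D=H^*$, by Lemma 1.1. It also applies to $P=F^{op}$ with $D=H$. Indeed, $\phi\mapsto\phi(1)$ is a homomorphism onto the field $K$. Its kernel contains no non-zero stable subspace, since
$$
\phi(S^{-1}g)=S^{-1}g_{(2)}\cdot\big((g_{(1)}\cdot\phi)(1)\big).
$$

**Theorem 4.3.** *Let a finite-dimensional Hopf algebra $H$ act X-outerly on a prime algebra $R$ with extended centroid $K$.*

1. *Every intermediate algebra $U$ contains a non-zero ideal of $\overline U=R^{coC_U}$.*
2. *The map $U\mapsto\Lambda_U$ is an inclusion-reversing bijection from the rationally complete intermediate algebras onto the $H$-comodule subalgebras of $K\#H$ that contain $K$. Its inverse sends $\Lambda$ to its centraliser in $R$.*

*In particular, $U=R^{coC_U}$ for every rationally complete $U$.*

*Proof.* (1) Since $\Lambda_U=\Lambda_{\overline U}$, Proposition 4.1(2) gives $Z_U^+F=Z_{\overline U}^+F$. By Lemma 4.2(1), there is $0\ne\omega\in Z_U$ with $\omega Z_U^+=0$. Then $\omega Z_{\overline U}^+=0$ as well. So $K\omega\subset Z_U$ is a left ideal of $Z_{\overline U}^{op}$, and Lemma 4.2(2) gives $Z_U=Z_{\overline U}$. By Proposition 4.1(3),
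$$
(t\cdot I)\,\overline U\subset U\quad\text{for some }I.
$$

There is an isomorphism $Q^{op}\#H^{cop}\cong T^{op}$ which is the identity on $Q$ and is $S$ on $H$. Hence the action of $H^{cop}$ on $R^{op}$ is X-outer and leads to the same algebra $\overline U$. Therefore $\overline U(t\cdot J)\subset U$ for some $J$.

It follows that the ideal $\overline U(t\cdot J)(t\cdot I)\overline U$ of $\overline U$ lies in $U$. It is non-zero: $t\cdot I$ and $t\cdot J$ are non-zero ideals of $A$ by Proposition 3.1(1), and $R(t\cdot J)$ contains a non-zero ideal of $R$ by Proposition 3.1(2).

(2) If $U$ is rationally complete, then $U=\overline U$ by (1).

Conversely, let $\Lambda$ be a comodule subalgebra of $K\#H$ containing $K$, and let $U$ be its centraliser in $R$. Then $A\subset U$. Suppose that $Lx\subset U$ for a non-zero ideal $L$ of $U$. Then $L(\xi x-x\xi)=0$ for all $\xi\in\Lambda$. Since $RL$ contains a non-zero ideal of $R$, we get $x\in U$. Thus $U$ is rationally complete.

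It remains to prove that the inclusion $\Lambda\subset\Lambda_U$ is an equality. Both algebras are finite-dimensional over $K$ on each side, and hence Artinian. The field $K$ is a simple left $\Lambda$-module. By Lemma 4.2(1), there is $0\ne\omega\in\Lambda$ with
$$
\xi\omega=\xi(1)\,\omega\qquad\text{for all }\xi\in\Lambda.\tag{4-3}
$$
By continuity we can choose $I$ with $\omega(I)\subset R$. For $x\in\omega(I)$ and $\xi\in\Lambda$, equation (4-3) gives $\xi(x)=\xi(1)x$. Since $\Lambda$ is a subcomodule,
$$
\xi x=\xi_{(0)}(x)\,\xi_{(1)}=x\,\xi_{(0)}(1)\,\xi_{(1)}=x\xi .
$$
Hence $\omega(I)\subset U$.

Now let $\xi\in\Lambda_U$. Then $\xi(u)=\xi(1)u$ for all $u\in U$, so $\xi\omega-\xi(1)\omega$ annihilates $I$. By Proposition 3.1(1), equation (4-3) holds for all $\xi\in\Lambda_U$. Thus $K\omega\subset\Lambda$ is a left ideal of $\Lambda_U$, and Lemma 4.2(2) gives $\Lambda=\Lambda_U$. ∎

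**Remark 4.4.** If $K=k$, the algebras $\Lambda$ are the right coideal subalgebras of $H$. If $R$ is a division algebra, then so is each $\overline U$. In that case Theorem 4.3(1) shows that the correspondence covers *all* intermediate algebras.

## 5. Free subalgebras as quantum quotient spaces

In this section $V$ is a finite-dimensional $H$-module with $\dim V\ge2$, and $R=\bigoplus_pV^{\otimes p}$ is the free algebra on $V$. We assume that no non-zero element of $H$ annihilates $R$. Equivalently, no non-zero Hopf ideal annihilates $V$. We grade $B$ by placing $H$ in degree zero.

**Proposition 5.1.** *The action of $H$ on $R$ is X-outer, and $K=k$.*

*Proof.* For $0\ne x\in R$ put
$$
\Gamma(x)=\{b\in B;\ brx=xrb\ \text{ for all }r\in R\}.
$$
If $f:I\to B$ is a bimodule map and $0\neq x\in I$, then $f(x)\in\Gamma(x)$. So it suffices to prove that $\Gamma(x)=kx$. By comparing components of top degree, we may assume that $x$ is homogeneous, of degree $p$ say. Then $\Gamma(x)$ is a graded subcomodule of $B$.

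Let $0\neq b=\sum b_sh_s\in\Gamma(x)$ have degree $q$, and consider $brx=xrb$ with $r\in V^{\otimes|p-q|}$.

* If $q\ge p$, the first $q$ tensor factors show that $xr$ lies in the span of the $b_s$.
* If $q<p$, the last $p$ tensor factors show that $rb_s\in H\cdot x$ for all $s$.

In either case $2^{|p-q|}\le n$.

Now $\Gamma(x)\Gamma(x')\subset\Gamma(xx')$. By Lemma 1.1, $\Gamma(x^N)$ therefore has a non-zero component of degree $Nq$. Hence $2^{N|p-q|}\le n$ for every $N$, and $q=p$.

The equality $bx=xb$ reads $\sum b_s\otimes h_sx=x\otimes b$ in $V^{\otimes p}\otimes B$. The elements $h_sx\in B$ are linearly independent, so $b=xh$ for some $h\in H$. Cancelling $x$ on the left gives $hrx=rxh$ for all $r$. In particular $hx=xh$, so $(hr-rh)x=0$ and $hr=rh$. Thus $h-\epsilon(h)$ annihilates $R$, and $h\in k$. ∎

For group algebras the next result is due to Kharchenko [K2], and for pointed $H$ it is due to [FMP].

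**Theorem 5.2.** *Taking centralisers gives a bijection between the right coideal subalgebras of $H$ and the free subalgebras of $R$ that contain $R^H$. Each of the latter has the form $R^{coC}$, where $C=H^*/Z^+H^*$ and $Z$ is an embeddable homogeneous space of $H^*$.*

*Proof.* By Theorem 4.3 and Proposition 5.1, it suffices to show that an intermediate algebra is free exactly when it is rationally complete.

Let $U$ be the centraliser of a right coideal subalgebra $\Lambda$. It is graded. Choose a minimal homogeneous generating set of its augmentation ideal, viewed as a right ideal of $U$. To show that $U$ is free, it is enough to show that this set is right independent over $U$ [C, Chapter 2].

Suppose that some of its members $u_1,\dots,u_m$, ordered by degree, are dependent. By the weak algorithm in $R$, there is a least $j$ with $u_j=\sum_{i<j}u_ir_i$ and $r_i\in R$. The elements $u_1,\dots,u_{j-1}$ are then right independent over $R$. For $\xi\in\Lambda$ we have
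$$
\sum_{i<j}u_i(\xi r_i-r_i\xi)=0 .
$$
Since $B$ is a free left $R$-module, each $r_i$ commutes with $\xi$. Hence $r_i\in U$, which contradicts minimality.

Conversely, let $U$ be a free intermediate algebra. Its centraliser in $R$ is $k$ by Corollary 3.2, so $U$ is not commutative. By Theorem 4.3(1), the domain $\overline U$ embeds over $U$ in the symmetric Martindale ring of $U$. A non-commutative free algebra is its own symmetric Martindale ring ([K2], [Pa]). Hence $U=\overline U$. ∎

## 6. Conclusions

We have shown that the Galois correspondence for X-outer actions holds for all finite-dimensional Hopf algebras, with no assumption on the coradical or on the ground field. The role of the subgroup is taken by the quotient $C_U$, whose dual is the comodule algebra $\Lambda_U$. For free algebras this classifies the free subalgebras that contain the invariants.

Actions with a non-trivial inner part are not treated here. Lemmas 2.2 and 2.3 remain valid for them, so it is natural to ask whether Kharchenko's theory of such group actions extends to arbitrary $H$ as well.
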